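Claude

*Autonomous unpublished manuscript*

**Jamming percolation with an iterated exponential divergence.** Toninelli, Biroli and Fisher (TBF) [1] introduced kinetically constrained models in which frozen particles appear discontinuously at a density $\rho_c<1$, while a crossover length $\Xi$ diverges exponentially as $\rho\nearrow\rho_c$. Jeng and Schwarz [2] found extra frozen structures in their first example, the knights model. TBF then proposed the spiral model [3], for which $\rho_c$ equals the threshold $p_c\in(1/2,1)$ of planar directed site percolation (DP). The proofs are in [4], where the jump and the lower bound on $\Xi$ assume anisotropic scaling of DP. Polynomial anisotropy was later proved for bond DP [5], and [6] gives another proof that $\rho_c=p_c$.

The divergence in these works is a single exponential. TBF suggested in [1] that a three-dimensional model built from DP clusters should slow down as a *double* exponential. The three-dimensional model of [7] is expected by its authors to give a single exponential again. Iterated exponentials are known in bootstrap percolation as $\rho\to1$ [8], but I know of no example with $\rho_c<1$.

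Here I construct, for every $d\ge3$, a finite-range model on $\mathbb Z^d$ that jams discontinuously at exactly $p_c$. Its crossover length and its relaxation time are both towers of $d-1$ exponentials. No scaling hypothesis is used.

**The model.** A *$k$-slice* is obtained by fixing the coordinates $x_{k+1},\dots,x_d$, and a *plane* is a 2-slice. Vectors of $\mathbb Z^2$ act within planes, $J(a,b)=(-b,a)$, and distances are in the sup norm. Put
$$SE=\{(1,0),(1,-1)\},\quad NE=J(SE),\quad NW=-SE,\quad SW=-NE.$$
As in the spiral model, $x$ is *blocked* if $x+NE$ and $x+SW$ both contain a particle, or if $x+NW$ and $x+SE$ both do.

Fix a large integer $R$ and put $r=9R$. Define
$$\alpha(z)=3z_1+2z_2,\qquad \beta(z)=-z_1+4z_2,$$
$$W=\{z\in\mathbb Z^2:\ |z|\le r,\ \alpha(z)<0,\ \beta(z)<0\}.$$
The *wedges* of $x$ are the four sets $x+J^jW$. Its *arms* are the four sets $\{x+e,\dots,x+Re\}$ with $e=\pm e_1,\pm e_2$. Every wedge contains an arm.

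Let $\sigma_i(x)=(-1)^{x_{i+1}}$ for $3\le i<d$, and let $\sigma_d=1$. The site $x$ is *supported in direction $i\ge3$* if some site $x'$ has an empty arm, where

- $x_i'$ equals $x_i-\sigma_i(x)$ or $x_i-2\sigma_i(x)$;
- $|x'_j-x_j|\le4$ for $3\le j<i$;
- the other coordinates of $x'$ and $x$ agree.

The constraint at $x$ holds if $x$ is not blocked and at least one of the following is true:

- **(W)** $x$ has an empty wedge;
- **(S)** $x$ has an empty arm and is supported in every direction $3,\dots,d$.

This rule is translation invariant for $d=3$. For $d\ge4$ it has period two in $x_4,\dots,x_d$.

A site whose constraint holds is filled at rate $\rho$ and emptied at rate $1-\rho$. The product measure $\mathbb P$ of density $\rho$ is reversible, and the relaxation time $\tau$ is the inverse spectral gap. Let $\phi(\rho)$ be the density of particles that no finite sequence of legal moves removes. Following [4], let $\Xi$ be the least $L$ such that, with probability at least $1/2$, the cube $[-L,L]^d$ can be emptied inside $[-4L,4L]^d$ with filled boundary conditions.

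An *H-path* has its steps in $SE$, and a *V-path* has its steps in $NE$. Each kind is a copy of DP. Let $e^{-f(n)}$ be the probability that no occupied H-path of $n$ steps starts in a given vertical segment of $n$ sites. Put
$$\delta=p_c-\rho,\qquad \Lambda(\rho)=\sup_n f(n).$$

**Theorem.** *Let $d\ge3$ and let $R$ be large enough.*

*(i) $\phi(\rho)=0$ for $\rho<p_c$, and $\phi(p_c)>1/2$.*

*(ii) There are $c,C>0$ such that, for all small $\delta>0$, we have $\delta^{-c}\le\Lambda\le\delta^{-C}$ and*
$$c\Lambda\ \le\ \log^{(d-1)}\Xi,\ \ \log^{(d-1)}\tau\ \le\ C\Lambda\log(1/\delta),$$
*where $\log^{(d-1)}$ is the logarithm iterated $d-1$ times.*

In three dimensions, $\Xi$ and $\tau$ are therefore $\exp\exp(\Lambda^{1+o(1)})$. The usual scaling picture, which is neither proved nor used here, gives $\Lambda\approx\xi_\parallel/\xi_\perp\approx\delta^{-0.64}$.

The mechanism is as follows. An empty region widens only by a bounded amount from one plane to the next, and it must be nucleated afresh in each plane. This produces the extra exponentials. Clause (W) prevents DP paths from anchoring on the unsupported rim of the region and creating extra frozen structures like those in [2].

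Below, $\rho\ge1/2$. Constants depend only on $d$, except in the upper bounds on $\Xi$ and $\tau$, where they may also depend on $R$.

**Estimates for directed percolation.** Let $\theta_n$ be the probability that an occupied H-path of $n$ steps starts at the origin. The following lemma is proved at the end of the paper.

**Lemma 1.** *There is $\epsilon\in(0,1)$ such that $f(n)\ge cn^\epsilon$ at $\rho=p_c$. For small $\delta>0$, $\theta_n\le C\exp(-\delta^Cn)$.*

The event defining $f(n)$ involves at most $4n^2$ sites. Comparing the product measures at $\rho$ and $p_c$ gives
$$f(n)\ge cn^\epsilon-C\delta n^2.\tag{1}$$
The FKG inequality gives $f(n)\le Cn\theta_n$, and $f(n')\le2f(n)$ for $n\le n'\le2n$. Hence $\delta^{-c}\le\Lambda\le\delta^{-C}$. The supremum is attained at some $n^*\in[c\Lambda,\delta^{-C_0}]$, with $C_0\ge1$, and
$$\sum_j f(2^j)\le C\Lambda\log(1/\delta).\tag{2}$$

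**Emptying below $p_c$: the upper bound on $\Xi$.** Put $\gamma=(\alpha+\beta)/2$ and
$$P_\ell=\{z:\alpha(J^jz)\le\ell,\ \beta(J^jz)\le\ell\ \ \forall j\},\qquad Q_\ell=\{z\in P_\ell:\gamma(J^jz)\le0.9\ell\ \ \forall j\}.$$
The vertices of the octagon $P_\ell$ are the rotations of the *tip* $\ell(1,1)/5$ and of the *corner* $\ell(1,2)/7$. At these two points $\gamma$ equals $0.8\ell$ and $\ell$. Thus $Q_\ell$ is $P_\ell$ with its four corners cut off.

Take $\ell\ge\ell_0(R)$ large. A point can then be within distance $10r$ of two sides of either polygon only if these sides are adjacent. Up to rotation, two adjacent sides of $Q_\ell$ have normals among $(4,1),(3,2),(1,3),(-1,4)$. A downward step lowers each of these forms by at least 1. Therefore
$$\text{every site of }Q_{\ell+1}\text{ has an arm in }Q_\ell.\tag{3}$$

The next lemma plays the role of the expansion of voids in [4].

**Lemma 2.** *Suppose that in some plane $Q_\ell$ is empty and all sites of $Q_{\ell+1}$ are supported in all directions. Suppose also that $P_{\ell+1}$ contains no occupied H- or V-path of $\lfloor\ell/50\rfloor$ steps. Then $Q_{\ell+1}$ can be emptied using, in that plane, only sites of $P_{\ell+1}$.*

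*Proof.* Empty as much of $P_{\ell+1}$ as possible, treating the rest of the plane as filled. Let $F\subset P_{\ell+1}$ be the set of remaining particles.

First let $x\in P_{\ell+1}$ satisfy $\gamma(J^jx)\le0.9\ell-4R$ for all $j$. It is far from the corners. So, up to rotation, any side of $P_{\ell+1}$ near $x$ has normal $(4,1)$ or $(3,2)$. Both forms are negative on $SW$, on $NW$ and on the downward arm. The translates of these three sets by $x$ therefore lie in $Q_\ell$. By (S), $x\notin F$.

Hence $F$ lies in the four rotations of the triangle
$$\Delta=\{\alpha\le\ell+1,\ \beta\le\ell+1,\ \gamma>0.9\ell-4R\}.$$
This triangle is at distance of order $\ell$ from the other three, and from the other six sides of $P_{\ell+1}$. Suppose that $F_0=F\cap\Delta$ contains a site $z^0\in Q_{\ell+1}$. The graph $G$ of
$$h(a)=\min_{z\in F_0}\,[z_2+(z_1-a)_+]$$
is an H-path, and no site of $F_0$ lies strictly below it.

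Let $x\in G\cap F_0$. The wedge $x+W$ lies in $P_{\ell+1}$, near $\Delta$ and strictly below $G$, so it is empty. By (W), $x$ must be blocked. Since $SW\subset W$, both $x+SE$ and $x+NW$ contain particles.

Now let $y\in G$ satisfy $\alpha(y),\beta(y)\le\ell+1$. By the definition of $h$, it is reached from some $z\in F_0$ by repeating one step $e\in\{(1,0),(-1,1)\}$, and the segment from $z$ to $y$ lies in $G$. Both steps increase $\gamma$, so the segment lies in $\Delta$. Suppose that $x$ and $x+e$ are on the segment and $x\in F_0$. The site $x+e-e_2$ is in $P_{\ell+1}$ and below $G$, so it is empty. As $\{e,e-e_2\}$ is $SE$ or $NW$, we get $x+e\in F_0$. By induction, $y\in F_0$.

At the point of $G$ in the column of $z^0$, one of $\alpha,\beta$ is at most $0.9(\ell+1)$. A step to the right along $G$ lowers $\beta$ and raises $\alpha$ by at most 3. A step to the left lowers $\alpha$ and raises $\beta$ by at most 5. So $G\cap F_0$ contains a path of $\lfloor\ell/50\rfloor$ steps, a contradiction. ∎

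Fix a centre $o$ in a $k$-slice and put
$$B_k(L)=o+Q_L\times[-3L,3L]^{k-2}.$$
Call the slice *$L$-clean* if every site $x\in B_k(L)$ with $\sigma_i(x)(x_i-o_i)\ge0$ for all $3\le i\le k$ is empty. Define
$$L_2=\lceil e^{C\Lambda\log(1/\delta)}\rceil,\qquad L_{k+1}=\lceil\exp(CL_k^d)\rceil,\qquad \kappa_k=4^{1-k}.$$

**Lemma 3.** *For $2\le k\le d$ and $L\ge L_k$ there is an event $G_k(L)$, of probability at least $1-\exp(-L^{\kappa_k})$, with the following property. If it occurs and $B_k(L)$ is supported in all directions $i>k$, then the slice can be made $L$-clean. Within the slice, the event and the moves involve only $o+P_L\times[-3L,3L]^{k-2}$.*

*Proof.* Put $m=\lfloor\sqrt L\rfloor$.

*The case $k=2$.* Take $o=0$. Call $z$ a nucleus if $z+Q_{\ell_0}$ is vacant and, for $\ell_0\le\ell<m$, the set $z+P_{\ell+1}$ contains no occupied H- or V-path of $\lfloor\ell/50\rfloor$ steps.

If $2^{j+1}\le\ell/50<2^{j+2}$, such a path contains a path of $2^j$ steps that starts in one of a bounded number of fixed segments of $2^j$ sites. By FKG and (2), $z$ is a nucleus with probability $\pi\ge e^{-C\Lambda\log(1/\delta)}$.

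Let $G_2(L)$ be the event that $Q_{L/10}$ contains a nucleus and $P_L$ contains no occupied H- or V-path of $\lfloor m/50\rfloor$ steps. There are $cL$ independent candidates for the nucleus. The failure probability is therefore at most
$$e^{-c\pi L}+CL^2\theta_{\lfloor m/50\rfloor}\le\exp(-L^{1/4}).$$
On $G_2(L)$, Lemma 2 expands the nucleus to $z+Q_{\lfloor L/2\rfloor}$, which contains $Q_{\lfloor L/3\rfloor}$. It then expands the latter set to $Q_L$.

*From $k$ to $k+1$.* Index the $k$-slices by $t=\sigma_{k+1}(o)(x_{k+1}-o_{k+1})$, and centre them on the line $o+\mathbb Ze_{k+1}$. The key fact is:

(∗) If slices $t-1$ and $t-2$ are $\ell$-clean, then $B_k(\ell+1)$ in slice $t$ is supported in direction $k+1$.

For $k=2$ this is (3). For $k\ge3$, let $x$ be a site to be supported, and let $s_i=\pm1$ satisfy $s_i(x_i-o_i)\ge0$. Of the two earlier slices, choose the one in which $\sigma_k=s_k$. For each $i=k,\dots,3$, there are two consecutive values $x_i'$ within distance 4 of $x_i$ such that $0\le s_i(x'_i-o_i)\le3\ell$. For $i\ge4$, take the one that gives $\sigma_{i-1}=s_{i-1}$. The copy of $Q_\ell$ in the resulting plane is empty, and (3) proves (∗).

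An *$m$-block* is a run of $m$ consecutive pairs of slices. Call it successful if both of the following hold:

- $B_k(L_k)$ is vacant in both slices of its first pair;
- for $1\le j\le m-L_k$, the event $G_k(L_k+j)$ occurs in both slices of the $j$-th following pair.

Since $2\sum_{\ell>L_k}\exp(-\ell^{\kappa_k})\le1/2$, a block is successful with probability at least $\exp(-C'L_k^d)$. By (∗), a successful block yields a pair of $m$-clean slices.

Fix $\lceil m/3\rceil$ disjoint $m$-blocks in $-3L\le t<-2L$. Let $G_{k+1}(L)$ be the event that one of them is successful, and that $G_k(\ell)$ occurs in every slice $|t|\le3L$ for every $m\le\ell\le L$. It fails with probability at most
$$\exp\big(-\tfrac m3e^{-C'L_k^d}\big)+7L^2\exp(-m^{\kappa_k})\le\exp(-L^{\kappa_{k+1}}).$$
By (∗), the clean size grows by one with each pair of slices until it reaches $L$. So all slices $-2\le t\le3L$ can be made $L$-clean. ∎

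The centre of a clean slice is empty. Taking $k=d$ and $L\to\infty$ gives $\phi=0$ just below $p_c$, hence for all $\rho<p_c$ by monotonicity. A union bound over the centres in $[-L_d,L_d]^d$ gives $\Xi\le L_d$. This is the upper bound on $\Xi$.

**Discontinuity.** Let $M_k$ be the rule in a $k$-slice obtained by requiring support only in the directions $i\le k$. Every move of $M_{k+1}$ is a move of $M_k$.

A *$k$-history* is a finite sequence of particle removals, legal for $M_k$, starting from the initial configuration. Each move has a *witness*, made of the site emptied together with the empty pairs, wedge or arms that it uses. A witness lies within distance $r$ of its site.

A history is *connected* if the intersection graph of its witnesses is connected. The union of the witnesses is then its *body*. Every history splits into connected components, and each component is a history by itself. Whether a connected history is legal depends only on the initial state of its body.

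Two facts will be used repeatedly.

- Every body contains a *seed*, that is, $R$ consecutive initial vacancies in a row or column of a plane. This follows by considering the first move.
- If a body has diameter at least $s\ge2r$, it contains a body of diameter in $[s,4s]$. This is the Aizenman–Lebowitz argument [9]: add the moves in order, and note that one move raises the largest diameter from $D$ to at most $2D+2r$.

A cube of side $s\ge2r$ in a $k$-slice is *bad* if it meets the body of a connected $k$-history of diameter in $[s,4s]$. This depends only on sites within distance $4s$ of the cube. Let $b_k(s)$ be the largest probability that such a cube is bad. The two facts give
$$b_k(s)\le2(9s)^d2^{-R},\qquad b_k(s')\le(9s')^d\,b_k(s)\quad(s'\ge s).\tag{4}$$

**Lemma 4.** $b_2(s)\le C\exp(-f(10s)/400)$.

*Proof.* Every witness for $M_2$ is connected through nearest neighbours, so the same holds for a body $Z$. Suppose that $Z$ makes the cube bad, and take $p,q\in Z$ at distance at least $s$. After a rotation by a multiple of $90^\circ$, the vector $z=q-p$ satisfies $z_2\ge s/2$ and $z_1+z_2\ge s/2$.

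Put $b=\lfloor s/20\rfloor$. One of the segments $\{ib\}\times[jb,(j+1)b)$ lies within distance $b$ of the midpoint of $p$ and $q$. There are boundedly many possibilities for this segment.

Suppose that an initially occupied H-path passes through the segment and extends $5s$ steps on each side. It spans all columns of $Z$, and its ends lie outside $Z$. The history removes none of its particles, since the first one removed would be blocked. So the path avoids $Z$. But $p$ lies strictly below it and $q$ strictly above it, which contradicts the connectedness of $Z$.

Let $\chi$ be the probability that a given segment has no such path. A path counted in $f(10s)$ passes, at its midpoint, through one of 400 fixed segments of $b$ sites. By FKG, $e^{-f(10s)}\ge\chi^{400}$. ∎

Call the numbers $2^jr$, $j\ge1$, *scales*. At $\rho=p_c$, Lemmas 1 and 4 give $b_2(s)\le\exp(-s^{\epsilon/2})$ at all scales, once $R$ is large.

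If a particle at the origin can be removed, the origin lies in the body of a connected 2-history. Either this body has diameter below $2r$, so that a seed is nearby, or the origin lies in a bad cube at some scale. Hence
$$p_c-\phi(p_c)\le Cr^d2^{-R}+\sum_{j\ge1}b_2(2^jr).\tag{5}$$
The right side tends to 0 as $R\to\infty$. This completes the proof of (i).

**The lower bound on $\Xi$.** The next lemma gains one exponential per dimension. The idea of slicing comes from [8]. Barriers that bend around sparse obstacles are used in [10], and their construction by paths comes from Lipschitz percolation [11].

**Lemma 5.** *Let $a>0$ and $2\le k<d$, and let $R$ be large in terms of $a$ and $d$. Let $N$ be a scale such that $b_k(s)\le\exp(-s^a)$ at all scales $s\le N$. Then*
$$b_{k+1}(S)\le\exp(-S^{1/200})\quad\text{at all scales }S\le b_k(N)^{-1/(2d)}.$$

*Proof.* For $S\le R^{100}$ this follows from (4), so let $S>R^{100}$. Let $T$ be the largest scale not exceeding $\min(N,S^{1/10})$. Then $b_k(T)\le S^{-2d}$. Any body that makes a given $S$-cube bad lies in the concentric $(k+1)$-dimensional cube $\Omega$ of side $9S$.

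*Step 1: few bad cubes at scale $T$.* Tile each $k$-slice by cubes of side $T$. In any family of these cubes, a fraction $10^{-d}$ are bad independently of each other. The probability that at least $M=S^{1/10}$ bad ones meet $\Omega$ is thus at most
$$(|\Omega|S^{-2d})^{M/10^d}\le e^{-M/10^d}.$$
Assume from now on that fewer than $M$ do.

*Step 2: smaller obstacles are sparse.* For each $j\ge0$ with $2^jr<T$, tile the $(k+1)$-slice by cubes of side $2^jr$. For $j\ge1$, mark a cube if one of its $k$-dimensional layers is bad. For $j=0$, mark it if it is within distance $2r$ of a seed. For any prescribed $C_1$, these events have probability at most $\exp(-C_1(j+1)^2)$ when $R$ is large.

Let $O$ be the union of the marked cubes, and let $O^+$ be its $r$-neighbourhood. Then $O$ contains all seeds, and all bodies of connected $k$-histories of diameter less than $T$.

Consider paths in $\Omega$ with $n\ge n_0=S^{1/5}$ steps, each of length at most $r$. Fix $j$, and record the cube of side $2^jr$ visited every $2^j$ steps. There are at most $|\Omega|e^{Cn/2^j}$ records. Given the record, at most $Cn/2^j$ cubes of that side can be within distance $r$ of the path. Take a union bound over records and over independent subfamilies of these cubes, with $C_1$ large. Except with probability $|\Omega|e^{-n/2^j}$, every such path comes within distance $r$ of fewer than
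$$\frac{n}{300\,(j+1)^2\,2^j}\tag{6}$$
marked cubes of side $2^jr$. Assume this for all $j$ and all $n\ge n_0$. The two assumptions together fail with probability less than $\exp(-S^{1/20})$. It remains to show that they exclude a body of diameter at least $S$ in $\Omega$.

Put $v=(2,1)$. Let $u$ be one of the linear forms
$$\pm v\cdot x,\qquad \pm Jv\cdot x,\qquad \pm(v\cdot x+x_i)\quad(3\le i\le k+1).$$
A step of length at most $r$ changes $u$ by at most $4r=36R$. Call the step *$u$-admissible* if it lowers $u$ by at least $R$ or ends in $O^+$. I claim that
$$\text{no $u$-admissible path in }\Omega\text{ raises }u\text{ by more than }4rn_0.\tag{7}$$

Otherwise, take a shortest admissible path with the same endpoints. It has $n>n_0$ steps, and more than $n/37$ of them end in $O^+$. It has at most $4\cdot2^j$ sites in the $r$-neighbourhood of any marked cube of side $2^jr$, since otherwise a shortcut inside that neighbourhood would shorten it. By (6), it has at most
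$$\frac{4n}{300}\sum_{j\ge0}(j+1)^{-2}<\frac n{37}$$
sites in $O^+$. This proves (7).

We also need a property of wedges:
$$\text{each wedge of }x\text{ contains }R\text{ consecutive sites on which }u\ge u(x)+R.\tag{8}$$
By rotation it suffices to check $W$ against $\pm v$ and $\pm Jv$. The $R$ sites going down from $R(5,-8)$ serve for $v$ and $-Jv$. Those going down from $R(-7,-2)$ serve for $-v$ and $Jv$.

*Step 3: a slab that cannot be crossed.* Suppose that a connected $(k+1)$-history has body $Z\subset\Omega$ of diameter at least $S$. One of the forms $u$ varies by at least $S/2$ on $Z$. By Step 1, there is an interval $I$ of length $S^{1/2}$, between the extreme values of $u$ on $Z$, such that no bad $T$-cube meets $\Omega\cap\{u\in I\}$.

Index the $k$-slices by $t=\sigma_{k+1}x_{k+1}$. Let $\nu(t)\le M$ be the number of slices up to and including $t$ in which a bad $T$-cube meets $\Omega$. Put $m=4r(n_0+1)$, and let $I_t$ be $I$ shortened by $m\nu(t)$ at each end. Since $mM\le S^{0.35}$, each $I_t$ has length at least $S^{1/2}/2$. I show by induction on $t$ that

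(∗∗) every site of slice $t$ that is emptied by the history and has $u\in I_t$ lies in $O$.

The moves in slice $t$ form a $k$-history. If $\nu(t)=\nu(t-1)$, its components have diameter less than $T$, and (∗∗) follows.

Otherwise write $I_{t-1}=[i_-,i_+]$. Within slice $t$ of $\Omega$, define two sets:

- $\Gamma_-$ consists of the sites reached by $u$-admissible paths from $\{u\le i_-+4r\}$;
- $\Gamma_+$ consists of the sites reached by $(-u)$-admissible paths from $\{u\ge i_+-4r\}$.

Paths of zero steps are allowed. By the proof of (7), which also applies when the rise equals $4rn_0$, the set $\Gamma=\Gamma_-\cup\Gamma_+$ avoids $\{u\in I_t\}$.

Consider the moves of slice $t$ made at sites outside $\Gamma$. As long as none of them is within distance $r$ of $\Gamma$, they form a $k$-history on their own. Its witnesses avoid $\Gamma$, so they lie in $\{u\in I\}$. By the choice of $I$, its components have diameter less than $T$. Hence the sites it empties lie in $O$.

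Suppose that $x\notin\Gamma$ is the first site emptied within distance $r$ of $\Gamma$, say of $\Gamma_-$. There are two cases.

- *The move uses (W).* Take the $R$ empty sites given by (8). None is in $\Gamma_-$, because the step from it to $x$ would be admissible. None is in $\Gamma_+$, which is too far away. So either they form a seed, or one of them was emptied earlier outside $\Gamma$. In both cases one of them lies in $O$.
- *The move uses (S).* Its support in direction $k+1$ is an empty arm in an earlier slice, on which $u\in I_{t-1}$. Either this arm is a seed, or it meets $O$ by the induction hypothesis.

Thus $x\in O^+$. The step from $\Gamma_-$ to $x$ is then admissible, so $x\in\Gamma_-$, a contradiction. No such $x$ exists, and (∗∗) follows.

Since the history is connected, some path with steps of length at most $r$ crosses $\{u\in I\}$, alternating between emptied sites and sites shared by their witnesses. Where $u$ lies in $\bigcap_tI_t$, at distance more than $4r$ from its ends, this path is in $O^+$ by (∗∗). This contradicts (7). ∎

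To start the induction, fix $R$ and let $\delta$ be small. Let $N_2$ be the least scale above $\delta^{-C_0}$. By (1) and Lemma 4, $b_2(s)\le\exp(-s^{\epsilon/2})$ for $2r\le s\le\delta^{-1/2}$. By (4), it follows that $b_2(s)\le\exp(-s^a)$ at all scales $s\le N_2$, where $a=\epsilon/(5C_0)$ does not depend on $R$. Applying Lemma 4 at $s=\lfloor n^*/10\rfloor$, and then (4), gives
$$b_2(N_2)\le C(9N_2)^de^{-\Lambda/800}\le e^{-\Lambda/1000}.$$

Let $N_3$ be the largest scale below $e^{\Lambda/(2000d)}$. For $k\ge3$, let $N_{k+1}$ be the largest scale below $\exp(N_k^{1/200}/(2d))$. Repeated use of Lemma 5 gives
$$b_d(s)\le\exp(-s^{1/200})\quad\text{at all scales }s\le N_d.$$

Now argue as in (5). In $[-L,L]^d$ with filled boundary, the probability that a particle at the origin can be removed is at most
$$Cr^d2^{-R}+\sum_{j\ge1}\exp\big(-(2^jr)^{1/200}\big)+(2L+1)^d\,b_d(N_d).\tag{9}$$
For $L\le N_{d+1}$ this is less than $\rho-1/2$. Hence $\Xi\ge N_{d+1}/4$, and so $\log^{(d-1)}\Xi\ge c\Lambda$.

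**The relaxation time.** Let $c_x$ be the indicator of the constraint at $x$, and put $\mathcal D(g)=\sum_x\mathbb E(c_x\operatorname{Var}_xg)$. Then $\tau$ is the supremum of $\operatorname{Var}g/\mathcal D(g)$ over nonconstant local functions $g$.

*Lower bound.* Let $g$ be the indicator that the origin is empty, or can be emptied, in $[-2N_d,2N_d]^d$ with filled boundary. By (9), $\operatorname{Var}g\ge c$.

A legal flip at $y$ can change $g$ only if $y$ is within distance $r$ of the exterior. In that case, with $y$ vacant, some body contains both $y$ and the origin. So there is a bad cube of side $N_d$. It follows that $\mathcal D(g)\le CN_d^{2d}\,b_d(N_d)$, and therefore $\tau\ge N_{d+1}$.

*Upper bound.* Order the sites lexicographically by
$$(x_d,\ \sigma_{d-1}x_{d-1},\ \dots,\ \sigma_3x_3,\ \alpha(x),\ x_1),$$
and write $\prec$ for this order. Let $n=L_d$. Choose $\ell\ge L_{d-1}$ of order $(\log n)^{C}$, with $C$ large and $\ell+1=5j$ for an integer $j$.

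Given $x$, take the centre $o=x-(j,j)$, so that $x$ is a tip of $o+Q_{\ell+1}$. Let $A_x$ be the intersection of the following events:

1. $G_{d-1}(\ell)$ occurs in each of the $n$ $(d-1)$-slices preceding that of $x$.
2. One of the $\lfloor n/2\ell\rfloor$ consecutive $\ell$-blocks preceding that slice is successful.
3. For $3\le k<d$, the part of $G_k(\ell)$ that concerns $t<0$ occurs in the $k$-slice of $x$.
4. $G_2(\ell)$ occurs in the plane of $x$.

Then $\eta_x=1-\mathbb P(A_x)\le n^{-3}$. The event depends on a set $U_x$ of sites preceding $x$. Each $U_x$ lies in the translate by $x$ of a fixed box with at most $n^2$ sites.

On $A_x$, moves in $U_x$ alone can make $c_x=1$. Indeed, the proof of Lemma 3 cleans the two preceding slices in each of the directions $d,\dots,3$ in turn. By (∗), $x$ is then supported in all directions. Finally $o+Q_\ell$ is emptied, and it contains $x+SW$, $x+NW$ and an arm of $x$.

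The next inequality is of the type introduced in [12]:
$$\operatorname{Var}g\le4\sum_x\mathbb E(1_{A_x}\operatorname{Var}_xg).\tag{10}$$
To prove it, let $\mathbb E_{\prec x}$ average over the sites preceding $x$. Put $g_x=\mathbb E_{\prec x}g$ and $V_x=\mathbb E\operatorname{Var}_xg_x$, so that $\operatorname{Var}g=\sum_xV_x$. Let $\tilde g_x$ be the average of $g$ over the preceding sites outside $U_x$. Then
$$(1-\eta_x)g_x=\mathbb E_{\prec x}(1_{A_x}g)+\mathbb E_{\prec x}\big(1_{A_x^c}(\tilde g_x-g_x)\big).$$
The martingale decomposition in $U_x$ and convexity give $\mathbb E(\tilde g_x-g_x)^2\le\sum_{y\in U_x}V_y$. By Cauchy–Schwarz,
$$(1-\eta_x)^2V_x\le2\,\mathbb E(1_{A_x}\operatorname{Var}_xg)+2\eta_x\sum_{y\in U_x}V_y.$$
Each $y$ lies in at most $n^2$ sets $U_x$, so summing over $x$ gives (10).

On $A_x$, flip $x$ as follows. First clean a successful block. The moves that clean a later pair of $(d-1)$-slices can be made, or undone, whenever the preceding pair is clean. This is the rule of the East model, so its bisection scheme [13] applies: advance halfway, advance the second half, then undo the first half.

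In this way the last pair is cleaned in at most $3n^2$ operations, with at most $2+\log_2n$ of the later pairs clean at any time. Then make the moves in the slice of $x$, flip $x$, and undo everything else.

This path has at most $n^3$ steps. Along it, the configuration differs from the initial one in at most $D=C\ell^d\log n$ sites. For given $x$, a transition is therefore used by at most $(2n^2)^D$ initial configurations, and probabilities along the path change by a factor at most $C^D$. Cauchy–Schwarz and (10) give
$$\tau\le n^C(Cn^2)^D\le\exp(L_{d-1}^{C'}).$$
This completes the proof of (ii).

**Proof of Lemma 1.** The main point is a polynomially sublinear bound on the width of critical paths. It is due to Duminil-Copin, Tassion and Teixeira [5] for bond DP. Since the site version is needed here, I give a proof based on Durrett's edge arguments [14].

Use coordinates $(x,t)$ with $x+t$ even and steps $(\pm1,1)$. Paths are occupied except possibly at their first site, and $n$ is even. These conventions affect only constants.

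Let $X_t$ be the rightmost point reached at time $t$ from $(-\infty,0]\times\{0\}$, and put $a_n=\mathbb EX_n$. Restarting from a full half-line every $n$ steps gives $X_{kn}\le S_k$, where $S_k$ is a sum of $k$ independent copies of $X_n$.

Take $\rho=p_c$. Then $a_n\ge0$. Otherwise some local function $\max(X_n,-M)$ would have negative mean, also at a density above $p_c$. There $X_{kn}\to-\infty$, and by reflection all clusters would be finite, which is false.

*Crossings.* Let $w_n$ be the least positive even $w$ such that, with probability at most $1/2$, some path goes from $x=0$ to $x=w$ during $[0,n]$. By independence, the corresponding probability for distance $jw_n$ is at most $2^{-j}$. Hence $\mathbb EX_n^-\le\mathbb EX_n^+\le2w_n$, and $X_n\ge-4w_n$ with probability at least $1/2$.

A path realizing this event visits $[-4w_n,0]$. The probability that some such path also leaves $[-8w_n,4w_n]$ is at most $4\cdot2^{-4}$. So a strip of width $12w_n$ is crossed from time 0 to time $n$ with probability at least $1/4$.

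Using disjoint strips, $X_n/w_n$ has exponential tails uniformly in $n$, and $f(n)\ge c\lfloor n/7w_n\rfloor$. The first claim thus follows from
$$w_n\le Cn^{1-\epsilon}.\tag{11}$$

*Proof of (11).* Put $N=kn$ and $U=ka_n$. The following holds with probability tending to 1 as $k\to\infty$, uniformly in $n$. Every path from $(x,s)$ to $(y,t)$, with $x\le0$ and $0\le s\le t\le N$, satisfies
$$y\le U(t-s)/N+3k^{2/3}w_n.\tag{12}$$
To see this, cut time at the multiples of $n$. The first and last incomplete pieces each gain at most $k^{2/3}w_n$. The $j$ complete pieces between them gain at most $ja_n+k^{2/3}w_n$. Each of these $O(k^2)$ bounds on the restarted edges fails with probability at most $\exp(-ck^{1/3})$. For large $k$, (12) gives
$$w_N\le ka_n+4k^{2/3}w_n.\tag{13}$$

Next, for a small absolute constant $\eta>0$ and large $k$,
$$a_N\le(1-\eta^2)ka_n+k^{3/4}w_n.\tag{14}$$
Suppose not. Then $U\ge a_N>k^{3/4}w_n$ and $\mathbb E(S_k-X_N)\le\eta^2U$. So $X_N\ge(1-2\eta)U$ with probability at least $1-\eta-o(1)$. By (12) and its image under a half-turn, with probability at least $1-2\eta$ some path crosses the tube of horizontal radius $3\eta U$ around the segment from $(0,0)$ to $(U,N)$.

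Put $e_\pm=(\pm U,N)/8$, and consider the lattice generated by $2e_++3e_-$ and $3e_++2e_-$. Call a point $z$ of this lattice good if the tube centred at $z$ and the mirror tube centred at $z+e_++e_-$ are both crossed. Translations are rounded to lattice vectors.

These two crossings meet near $z+e_+$. At later times, the mirror crossing meets the first tubes of both successors of $z$, before their centres. An infinite directed path of good points therefore yields an infinite occupied path. Goodness has bounded range of dependence, so the good points percolate when $\eta$ is small [15]. They still do at a density slightly below $p_c$. This contradiction proves (14).

By (13) and (14), for a fixed large $k$, the quantity $(a_n+\eta^2w_n/2)/n$ shrinks by a factor $1-\eta^2/2$ when $n$ is multiplied by $k$. Since $w_n$ is nondecreasing, (11) follows.

*Decay below $p_c$.* Lower the density from $p_c$ to $\rho$ one row at a time. In each row this deletes the rightmost reached site with probability at least $\delta$.

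That deletion lowers the conditional mean of $X_n$ by at least 2. Indeed, the edge of a union is the maximum of the edges. The contribution of the rightmost site is therefore smallest when all sites to its left are present, and then its mean is 2 by translation invariance. Thus $a_n(\rho)\le Cn^{1-\epsilon}-2\delta n\le-2$ for some $n$ of order $\delta^{-1/\epsilon}$.

If $\theta_n\le1/(2n+2)$, a site has on average at most $1/2$ descendants after $n$ steps, and $\theta_{kn}\le2^{-k}$. Otherwise, starting from sites spaced $2n+2$ apart,
$$\mathbb P\big(X_n<-j(2n+2)\big)\le\Big(1-\frac1{2n+2}\Big)^j.$$
Hence $\max(X_n,-n^3)$ has mean at most $-1$. Reflection symmetry and Hoeffding's inequality give
$$\theta_{kn}\le2\,\mathbb P(X_{kn}\ge0)\le2\exp(-k/2n^6).$$
In both cases the second claim follows. ∎

In summary, a discontinuous jamming transition at the planar DP threshold can have length and time scales that are towers of $d-1$ exponentials. For $d=3$ this realizes the double exponential anticipated in [1]. The model was designed for this purpose: its range is large, and it is oriented in the stacking directions. The theorem does not decide the behavior of the knights model or of the model in [7].
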